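\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\al}{\alpha}
\newcommand{\tbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_t}
\numberwithin{equation}{section}

\begin{document}

\title[Raising operators from a three-term recursion]{Raising operators for graded characters from a three-term recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
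We give a short proof of the theorem of Di Francesco and Kedem which expresses the graded character of any fusion product of KR-modules of $\mathfrak{sl}_{r+1}[u]$ as a product of $q$-difference operators applied to $1$. The operators are invertible on formal series, so the product makes sense for arbitrary integer exponents. The resulting series obey a three-term recursion, and are invariant under a simple reflection whenever the exponents at the corresponding node are non-negative. These two facts give the restricted fermionic sum directly, at all levels at once. The same recursion gives the generalized $q$-Toda equation. The only theorem on fusion products that we use is the upper bound of Ardonne and Kedem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\g=\mathfrak{sl}_{N}$ with $N=r+1$. The Kirillov--Reshetikhin (KR) modules of $\g[u]$ are the evaluation modules $V(j\omega_\al)$. Given non-negative integers $\bn=\{n_j^{(\al)}:\al\in[1,r],\ j\in[1,k]\}$, Feigin and Loktev \cite{FL} filter the tensor product
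$$\bigotimes_{\al,j}V(j\omega_\al)^{\otimes n_j^{(\al)}},$$
with its factors placed at distinct points, by degree in $u$. The associated graded space is the fusion product. We write $\chi_\bn(t,\bz)$ for its character, where $t$ records the degree, $\bz=(z_1,\dots,z_N)$ and $z_1\cdots z_N=1$.

Di Francesco and Kedem \cite{DFK15} showed that these characters are created by $q$-difference operators, which generalize a limit of the Kirillov--Noumi raising operators. Their proof starts from a constant term identity in a quantum cluster algebra \cite{DFK14}. Level $k=1$ is settled by computing the action of all the conserved quantities of the quantum $Q$-system on both sides, and proving a uniqueness theorem for the resulting equations. Higher levels are then reduced to level one by the quantum Laurent property.

Other approaches to parts of this picture are known. In \cite{DFK21} the same authors used Macdonald duality to reprove the quantum $Q$-system relations and the level-one raising property. Shimozono and Zabrocki \cite{SZ} had earlier found relations of the same form among Hall--Littlewood vertex operators. Products of these generate generalized Kostka polynomials, which are identified with fermionic sums through Littlewood--Richardson tableaux \cite{Shi} and the rigged configuration bijection \cite{KSS}. Naoi \cite{Naoi} expressed $\chi_\bn$ through affine Demazure operators, using Joseph functors and Demazure flags.

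Our purpose is to show that none of this machinery is needed: the Schur coefficients of the operator product can be computed directly. We first state the results. Let $q=v^{-N}$, let $D_i$ be the substitution $\bz\mapsto(vz_1,\dots,qvz_i,\dots,vz_N)$, and for $I\subset[1,N]$ put
$$z_I=\prod_{i\in I}z_i,\qquad D_I=\prod_{i\in I}D_i,\qquad a_I=\prod_{i\in I,\ j\notin I}\frac{z_i}{z_i-z_j}.$$
With $\Lambda_{\al,\beta}=\min(\al,\beta)(N-\max(\al,\beta))$, the operators of \cite{DFK15} are
\begin{equation}\label{Ddef}
\D_{\al,k}=v^{-\frac k2\Lambda_{\al,\al}-\sum_{\beta=1}^r\Lambda_{\al,\beta}}\sum_{|I|=\al}z_I^k\,a_I\,D_I\qquad(\al\in[0,N],\ k\in\Z).
\end{equation}

\medskip
\noindent{\bf Theorem \ref{main}.} {\it For every level $k$ and all non-negative $\bn$,
\begin{align*}
\chi_\bn(q^{-1},\bz)={}&v^{\frac12\sum_{i,j,\al,\beta}n_i^{(\al)}\min(i,j)\Lambda_{\al,\beta}n_j^{(\beta)}+\sum_{i,\al,\beta}n_i^{(\al)}\Lambda_{\al,\beta}}\\
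&\times\prod_{\al=1}^r\D_{\al,k}^{\,n_k^{(\al)}}\cdots\prod_{\al=1}^r\D_{\al,1}^{\,n_1^{(\al)}}\ 1 .
\end{align*}}

This is \cite[Theorem 5.7]{DFK15}; see Remark \ref{norm} for the normalization. The other theorem announced in the introduction of \cite{DFK15} comes out of the same argument. Below, $\epsilon_{\al,j}$ is the unit vector at position $(\al,j)$, read as $0$ if $\al\in\{0,N\}$ or $j=0$.

\medskip
\noindent{\bf Theorem \ref{toda}.} {\it Suppose that $k=1$, or that $n_k^{(\al)},n_{k-1}^{(\al)}\geq1$ for all $\al$. Then the characters $\chi_\bn=\chi_\bn(q^{-1},\bz)$ obey
\begin{multline*}
(z_1+\cdots+z_N)\,\chi_\bn=\sum_{\al=1}^{N}\chi_{\bn+\epsilon_{\al-1,k-1}-\epsilon_{\al,k-1}+\epsilon_{\al,k}-\epsilon_{\al-1,k}}\\
-\sum_{\al=1}^rq^{k-1-\sum_iin_i^{(\al)}}\chi_{\bn+\epsilon_{\al-1,k-1}-\epsilon_{\al,k-1}+\epsilon_{\al+1,k}-\epsilon_{\al,k}} .
\end{multline*}}

The idea is to allow negative exponents in the operator product, which then becomes a formal series $X_\bn$. A Schur coefficient is the constant term of one such series against the Weyl denominator. The quantum $Q$-system is a three-term recursion for $X_\bn$, and iterating it removes the top level at the cost of $t$-binomial coefficients. Each term with a negative vacancy number is invariant under a simple reflection, so the Weyl denominator kills it. What remains is the fermionic sum.

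Several ingredients are borrowed. The use of formal series solutions of the $Q$-system together with the Weyl denominator is found, at $q=1$, in \cite{HKOTY}, whose Theorem 6.1 is the same three-term recursion for fermionic sums. The binomial summation, the insertion of a ratio of $Q$-system solutions at a large level, and the removal of negative vacancy numbers come from \cite{DFK08,DFK14}, which are the works closest to Section \ref{characters}. There the removal rests on polynomiality in the initial cluster variables. Formal inverses of $\D_{\al,k}$, and the evaluation of a conserved quantity at infinite level, appear in \cite{DFK15}. Appendix \ref{app} uses the expansion and straightening method of \cite{SZ}. Our contribution is to carry out the summation on the series $X_\bn$ themselves, where reflection symmetry (Lemma \ref{sym}) takes the place of polynomiality. There is then no second realization of the quantum $Q$-system to be compared with the first.

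Section \ref{notations} fixes notation and states the one result we quote. Section \ref{series} constructs the series $X_\bn$. The two theorems are proved in Sections \ref{characters} and \ref{difference}. A rational function identity, used for the quantum $Q$-system, is checked in Appendix \ref{app}.

\section{Notations and definitions}\label{notations}

\subsection{Weights and sequences of weights}
Let $P$ be the weight lattice of $\g$, with fundamental weights $\omega_1,\dots,\omega_r$, and set $\omega_0=\omega_N=0$ and $\rho=\sum_\al\omega_\al$. We write $z_\al=z^{h_\al}$ with $h_\al=\omega_\al-\omega_{\al-1}$. The simple roots are
$$\gamma_\al=h_\al-h_{\al+1}=2\omega_\al-\omega_{\al-1}-\omega_{\al+1}.$$
Their non-negative integer span is $Q^+$, and $P^+$ is the set of dominant weights. The invariant form satisfies $(\omega_\al,\gamma_\beta)=\delta_{\al,\beta}$ and $\Lambda_{\al,\beta}=N(\omega_\al,\omega_\beta)$. For $\mu\in P$ we put $\mu^{(\al)}=(\mu,\gamma_\al)$. Throughout, $t=q^{-1}$ and $q^x$ means $v^{-Nx}$.

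A {\em sequence} is a finitely supported family $\bn=(n_1,n_2,\dots)$ of weights $n_j=\sum_\al n_j^{(\al)}\omega_\al$. Its entries $n_j^{(\al)}$ may have either sign, and we write $\bn\geq0$ if none is negative. Let $[\mu]_j$ be the sequence with $\mu$ at level $j$ and $0$ elsewhere, with the convention $[\mu]_0=0$. Define
\begin{gather*}
w(\bn)=\sum_i i\,n_i,\qquad w_j(\bn)=\sum_i\min(i,j)\,n_i,\\
\partial_j\mu=[\mu]_{j-1}-2[\mu]_j+[\mu]_{j+1}\qquad(j\geq1).
\end{gather*}
Then
\begin{equation}\label{wd}
w(\partial_j\mu)=0,\qquad w_j(\partial_j\mu)=-\mu .
\end{equation}

\subsection{Schur functions}
For any $\lambda\in\Z^d$ let
$$s_\lambda(y_1,\dots,y_d)=\det\big(y_i^{\lambda_j+d-j}\big)\big/\det\big(y_i^{d-j}\big).$$
This vanishes if two of the numbers $\lambda_j-j$ coincide. For $\lambda\in\Z^a$ and $\mu\in\Z^b$, Laplace expansion along the first $a$ columns gives
\begin{equation}\label{laplace}
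s_{(\lambda,\mu)}(\by)=\sum_{\substack{A\sqcup B=[1,a+b]\\|A|=a}}s_\lambda(\by|_A)\,s_\mu(\by|_B)\prod_{i\in A,\ j\in B}\frac{y_i}{y_i-y_j}.
\end{equation}
In particular, for $j\geq0$,
\begin{equation}\label{rect}
\sum_{|I|=\al}z_I^j\,a_I={\rm ch}\,V(j\omega_\al).
\end{equation}

\subsection{The fermionic upper bound}
For $p\in P^+$ and $m\in Q^+$, define the product of Gaussian binomial coefficients
$$B(p,m)=\prod_{\al=1}^r\tbin{(p,\gamma_\al)+(m,\omega_\al)}{(m,\omega_\al)}.$$
For $\bn\geq0$ and $\lambda\in P^+$, the fermionic sum is
\begin{equation}\label{ferm}
F_{\bn,\lambda}(t)=\sum_\bm t^{\frac12\sum_{i,j}\min(i,j)(m_i,m_j)}\prod_{j\geq1}B(p_j,m_j),\qquad p_j=w_j(\bn-\bm).
\end{equation}
It runs over the sequences $\bm$ of elements of $Q^+$ such that $w(\bn-\bm)=\lambda$ and every $p_j$ is dominant. The integers $p_j^{(\al)}$ are the vacancy numbers.

\begin{thm}[Ardonne--Kedem \cite{AK}]\label{bound}
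The coefficient of $s_\lambda(\bz)$ in $\chi_\bn(t,\bz)$ is at most $F_{\bn,\lambda}(t)$, coefficientwise in $t$.
\end{thm}

The bound is restated in this form in \cite[Section 2]{DFK08}. Formula \eqref{ferm} is \cite[(1.1)]{DFK14}, with the binomial coefficients rewritten in base $t=q^{-1}$. Theorem \ref{bound} involves neither difference operators nor the $Q$-system. It also underlies \cite{DFK15}, where it is needed to read the constant term identity as a statement about fusion products. We do not assume that the bound is attained.

\section{From the quantum $Q$-system to formal series}\label{series}

\subsection{Relations among the difference operators}
We begin by reproving \cite[Theorem 5.3]{DFK15}.

\begin{thm}\label{Qsys}
For $\al,\beta\in[1,r]$ and $k,l\in\Z$,
\begin{align}
\D_{\al,k}\D_{\beta,l}&=v^{-\Lambda_{\al,\beta}(l-k)}\,\D_{\beta,l}\D_{\al,k}\qquad(|l-k|\leq|\beta-\al|+1),\label{comm}\\
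\D_{\al,k}^2&=v^{-\Lambda_{\al,\al}}\,\D_{\al,k+1}\D_{\al,k-1}+q\,\D_{\al+1,k}\D_{\al-1,k}.\label{quad}
\end{align}
\end{thm}

As in \cite{DFK15}, we compare coefficients of shift operators. Define
$$\Phi_{a,b}^{k,l}(\by)=\sum_{\substack{A\sqcup B=[1,a+b]\\|A|=a}}y_A^k\,y_B^l\prod_{i\in A,\ j\in B}\frac1{(1-y_j/y_i)(1-qy_i/y_j)},$$
and set $\Phi_{a,b}^{k,l}=0$ if $a$ or $b$ is negative. The next lemma is deduced from the Cauchy identity in Appendix \ref{app}.

\begin{lemma}\label{kernel}
For $0\leq a\leq b$,
\begin{align}
\Phi_{a,b}^{k,l}&=q^{a(l-k)}\,\Phi_{b,a}^{l,k}\qquad(|l-k|\leq b-a+1),\label{Phi1}\\
\Phi_{a,a}^{k,k}&=q^a\,\Phi_{a,a}^{k+1,k-1}+\Phi_{a+1,a-1}^{k,k}.\label{Phi2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Qsys}]
Here the $z_i$ may be taken independent. Let $\Gamma_I$ multiply $z_i$ by $q$ for each $i\in I$, and put $M_{\al,k}=\sum_{|I|=\al}z_I^ka_I\Gamma_I$. Group the terms $(I,J)$ of $M_{\al,k}M_{\beta,l}$ according to $C=I\cap J$ and $S=(I\cup J)\setminus C$, and let $T$ be the complement of $I\cup J$. Taking $A=I\setminus C$ and $B=J\setminus C$, we find
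$$M_{\al,k}M_{\beta,l}=\sum_{\substack{C\cap S=\emptyset\\2|C|+|S|=\al+\beta}}u_{C,S}\;z_C^{k+l}\,q^{l|C|}\,\Phi^{k,l}_{\al-|C|,\beta-|C|}(\bz|_S)\;\Gamma_C^2\Gamma_S,$$
where
$$u_{C,S}=a_C\prod_{i\in S,\ j\in T}\frac{z_i}{z_i-z_j}\prod_{i\in C,\ j\in T}\frac{qz_i}{qz_i-z_j}$$
depends only on $C$ and $S$. Lemma \ref{kernel} with $a=\min(\al,\beta)-|C|$ now gives, in the stated range,
\begin{align*}
M_{\al,k}M_{\beta,l}&=q^{\min(\al,\beta)(l-k)}M_{\beta,l}M_{\al,k},\\
M_{\al,k}^2&=q^\al M_{\al,k+1}M_{\al,k-1}+M_{\al+1,k}M_{\al-1,k}.
\end{align*}
Let $\Delta$ multiply every $z_i$ by $v$. Then $\D_{\al,k}=v^{-\al(N-\al)(k+N)/2}M_{\al,k}\Delta^\al$ and $\Delta M_{\beta,l}=v^{\beta l}M_{\beta,l}\Delta$. Substituting turns the two relations into \eqref{comm} and \eqref{quad}.
\end{proof}

\subsection{Products with integer exponents}
From now on $z_1\cdots z_N=1$. This condition is preserved by the $D_i$, and gives $\D_{0,k}=\D_{N,k}=1$. Let
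$$\cO={\mathbb Q}(v^{1/2})[[z^{-\gamma_1},\dots,z^{-\gamma_r}]],\qquad R=\sum_{\mu\in P}z^\mu\cO,$$
and let $\mm$ be the maximal ideal of $\cO$. Orders and limits in $z^\mu\cO$ are $\mm$-adic. We expand all denominators in powers of $z_j/z_i$ with $i<j$, and let $D_i$ act term by term, by $D_iz^\mu=q^{(h_i,\mu)}z^\mu$. The operators \eqref{Ddef} then act on the ring $R$ and satisfy Theorem \ref{Qsys} there.

For $I=[1,\al]$ we have $z_I=z^{\omega_\al}$ and $a_I\in1+\mm$. For every other $I$ of size $\al$ we have $z_I\in z^{\omega_\al}\mm$ and $a_I\in\mm$. Hence, for $j\geq0$,
\begin{equation}\label{tri}
\D_{\al,j}\,z^\mu\in q^{(\omega_\al,\,\mu+\rho+j\omega_\al/2)}\,z^{\mu+j\omega_\al}(1+\mm).
\end{equation}
Thus $\D_{\al,j}:z^\mu\cO\to z^{\mu+j\omega_\al}\cO$ is triangular with non-zero diagonal entries, and so is invertible.

\begin{defn}
For an arbitrary sequence $\bn$, let
$$\D^\bn=\cdots\prod_{\al=1}^r\D_{\al,2}^{\,n_2^{(\al)}}\prod_{\al=1}^r\D_{\al,1}^{\,n_1^{(\al)}},\qquad X_\bn=q^{-E(\bn)}\,\D^\bn\,1,$$
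where $E(\bn)=\frac12\sum_{i,j}\min(i,j)(n_i,n_j)+\sum_j(n_j,\rho)$.
\end{defn}

Factors of the same level commute by \eqref{comm}. For $\bn\geq0$, $X_\bn$ is the right-hand side of Theorem \ref{main}.

For $j\geq1$, the exponent in \eqref{tri} equals $(|\mu+j\omega_\al+\rho|^2-|\mu+\rho|^2)/2j$. It therefore telescopes within a level, for negative powers as well: the factors of level $j$ turn a leading term $z^\mu$ into $q^{(n_j,\,\mu+\rho+jn_j/2)}z^{\mu+jn_j}$. With $\mu=\sum_{i<j}in_i$, these exponents add up to $E(\bn)$. Consequently
\begin{equation}\label{lead}
X_\bn\in z^{w(\bn)}(1+\mm).
\end{equation}

\subsection{Three properties of the series}

\begin{lemma}[Recursion]\label{rec}
For every sequence $\bn$, every $\al\in[1,r]$ and every $j\geq1$,
\begin{equation}\label{three}
X_\bn=X_{\bn+\partial_j\omega_\al}+t^{\,w_j(\bn)^{(\al)}-j}\,X_{\bn-[\gamma_\al]_j}.
\end{equation}
\end{lemma}
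\begin{proof}
Split off a factor $\D_{\al,j}^2$ at the right end of level $j$ in $\D^\bn$, and apply \eqref{quad}. In the first term, move $\D_{\al,j+1}$ to the left of level $j$ by \eqref{comm}. If $j=1$, note also that $\D_{\al,0}1$ is a scalar by \eqref{rect}. For some scalar $c$ we obtain
$$X_\bn=c\,X_{\bn+\partial_j\omega_\al}+q^{1+E(\bn-[\gamma_\al]_j)-E(\bn)}X_{\bn-[\gamma_\al]_j}.$$
The exponent of $q$ equals $j-w_j(\bn)^{(\al)}$. Comparing the coefficients of $z^{w(\bn)}$ by \eqref{wd} and \eqref{lead} gives $c=1$.
\end{proof}

\begin{lemma}[Large levels]\label{lim}
Let $K\geq1$ and $\nu\in P$. If $\bn$ vanishes above level $K+1$, then
$$X_{\bn+[\nu]_{K+1}-[\nu]_K}\in z^\nu X_\bn\,(1+\mm^K).$$
\end{lemma}
\begin{proof}
Since $1+\mm^K$ is a group, it suffices to treat $\nu=\omega_\al$. Put $f=X_{\bn-[\omega_\al]_K}$. By \eqref{comm}, the two series are scalar multiples of $\D_{\al,K+1}f$ and $\D_{\al,K}f$. In each of these, dropping the terms with $I\neq[1,\al]$ changes the result by a factor in $1+\mm^K$. The two terms with $I=[1,\al]$ differ by a scalar times $z^{\omega_\al}$. The scalars are fixed by \eqref{lead}.
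\end{proof}

Let $\sigma_\al$ be the reflection exchanging $z_\al$ and $z_{\al+1}$. We call $f\in R$ {\em $\al$-symmetric} if $z^\mu$ and $z^{\sigma_\al\mu}$ have the same coefficient in $f$ for every $\mu$.

\begin{lemma}[Symmetry]\label{sym}
Fix $\al$. If $n_j^{(\al)}\geq0$ for all $j$, then $X_\bn$ is $\al$-symmetric, whatever the signs of the other entries.
\end{lemma}
\begin{proof}
We show that $\al$-symmetry is preserved by every $\D_{\beta,j}$, and by $\D_{\beta,j}^{-1}$ when $\beta\neq\al$.

Let $f$ be $\al$-symmetric. The coefficients of $(z_\al-z_{\al+1})\D_{\beta,j}$ have denominators $1-z^{-\gamma}$ only for positive roots $\gamma\neq\gamma_\al$. These roots are permuted by $\sigma_\al$, so expanding the coefficients commutes with $\sigma_\al$. Pairing $I$ with $\sigma_\al I$, we see that $(z_\al-z_{\al+1})\D_{\beta,j}f$ changes sign under $\sigma_\al$. On each line $\mu+\Z\gamma_\al$ its support is bounded above and $\sigma_\al$-stable, hence finite. Dividing by $z_\al-z_{\al+1}$ line by line shows that $\D_{\beta,j}f$ is $\al$-symmetric.

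Now let $\beta\neq\al$, and let $g\in z^\mu\cO$ be $\al$-symmetric. If $z^\nu$ is a term of lowest order in $g$, then $\nu^{(\al)}\geq0$, because $z^{\sigma_\al\nu}$ also occurs. Since $(\nu-j\omega_\beta)^{(\al)}=\nu^{(\al)}$, the $\sigma_\al$-orbit sum $o$ of $z^{\nu-j\omega_\beta}$ has leading term $z^{\nu-j\omega_\beta}$. By \eqref{tri}, subtracting a multiple of $\D_{\beta,j}\,o$ from $g$ removes $z^\nu$ and otherwise changes only terms of higher order. The remainder is again $\al$-symmetric. Repeating this writes $\D_{\beta,j}^{-1}g$ as a convergent linear combination of orbit sums.
\end{proof}

If $\bn\geq0$, then $X_\bn$ is invariant under the whole Weyl group and supported in $w(\bn)-Q^+$. It is therefore a symmetric Laurent polynomial.

\section{From the recursion to graded characters}\label{characters}

\subsection{Iterating the recursion}

\begin{lemma}\label{iter}
For every sequence $\bn$, every $j\geq1$ and every $p\in P^+$,
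$$X_\bn=\sum_{m\in Q^+}t^{(m,\,w_j(\bn)-p)-\frac j2(m,m)}\,B(p,m)\,X_{\bn+\partial_j(p+\rho)-[m]_j}.$$
\end{lemma}
\begin{proof}
Fix $\al$, and put $\ell=p^{(\al)}$ and $W=w_j(\bn)^{(\al)}$. Apply \eqref{three} repeatedly, stopping each branch once it has taken the first term $\ell+1$ times. After $s$ steps the unfinished branches lie in $z^{w(\bn)}\mm^{s-\ell}$ by \eqref{lead}, so the process converges.

Taking the first term lowers $w_j^{(\al)}$ by $1$, and taking the second lowers it by $2j$. Suppose a finished branch takes the second term $d$ times, the $i$-th time after $c_i$ choices of the first. Then $0\leq c_1\leq\dots\leq c_d\leq\ell$, and the branch carries $t$ to the power
$$\sum_{i=1}^d\big(W-c_i-2j(i-1)-j\big)=d(W-\ell)-jd^2+\sum_{i=1}^d(\ell-c_i).$$
The sum over the $c_i$ counts partitions in a $d\times\ell$ box, so
$$X_\bn=\sum_{d\geq0}t^{d(W-\ell)-jd^2}\tbin{\ell+d}{d}X_{\bn+(\ell+1)\partial_j\omega_\al-d[\gamma_\al]_j}.$$
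Use this for $\al=1,\dots,r$ in turn, and put $m=\sum_\al d_\al\gamma_\al$. For $\beta\neq\al$, step $\al$ changes $w_j^{(\beta)}$ by $-jd_\al(\gamma_\al,\gamma_\beta)$. This supplies the cross terms of $-\frac j2(m,m)$.
\end{proof}

\subsection{The Schur expansion}
For $f\in R$, let $L(f)$ be the constant term of
$$f\cdot z^\rho\prod_{i<j}(1-z_j/z_i).$$
The second factor is an antisymmetric Laurent polynomial. Hence $L$ involves only finitely many coefficients of $f$, and $L(f)=0$ if $f$ is $\al$-symmetric for some $\al$. By Weyl's character formula, the coefficient of $s_\lambda$ in a symmetric Laurent polynomial $f$ is $L(z^{-\lambda-\rho}f)$.

\begin{thm}\label{schur}
If $\bn\geq0$, then $X_\bn=\sum_{\lambda\in P^+}F_{\bn,\lambda}(t)\,s_\lambda(\bz)$.
\end{thm}
\begin{proof}
Fix $\lambda\in P^+$. Choose $K\geq1$ larger than the top level of $\bn$ and larger than $(w(\bn)-\lambda,\rho)$. Every $\bm$ in \eqref{ferm} then vanishes above level $K$. For $m_1,\dots,m_K\in Q^+$, define
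\begin{align*}
p_j&=\lambda+\sum_{j<i\leq K}(i-j)(m_i-n_i)&&(0\leq j\leq K+1),\\
\bb_j&=\sum_{i\leq j}[n_i]_i+[p_{j+1}+\rho]_j-[p_j+\rho]_{j+1}&&(0\leq j\leq K).
\end{align*}
The weight $p_j$ and the sequence $\bb_j$ depend only on $m_{j+1},\dots,m_K$. For $1\leq j\leq K$ we have $p_{j-1}-2p_j+p_{j+1}=m_j-n_j$, and therefore
\begin{equation}\label{step}
\bb_j+\partial_j(p_j+\rho)-[m_j]_j=\bb_{j-1}.
\end{equation}

\smallskip
\noindent{\em The top level.} We have $p_K=p_{K+1}=\lambda$, and no element of $z^{w(\bn)-\lambda}\mm^K$ has a constant term. By Lemma \ref{lim}, the coefficient of $s_\lambda$ in $X_\bn$ is thus
$$L(z^{-\lambda-\rho}X_\bn)=L(X_{\bb_K}).$$

\smallskip
\noindent{\em Descending one level.} Let $j\geq1$ and suppose $p_j$ is dominant. The definition of $\bb_j$ gives $w_j(\bb_j)-p_j=w(\bb_j)+\rho$. Lemma \ref{iter} and \eqref{step} then give the finite sum
\begin{equation}\label{descend}
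L(X_{\bb_j})=\sum_{m_j\in Q^+}t^{(m_j,\,w(\bb_j)+\rho)-\frac j2(m_j,m_j)}\,B(p_j,m_j)\,L(X_{\bb_{j-1}}).
\end{equation}
Suppose that $p_{j-1}^{(\al)}<0$ for some $\al$. At the node $\al$, the entry of $\bb_{j-1}$ at level $j$ is $-p_{j-1}^{(\al)}-1\geq0$. The entries at lower levels are non-negative too, since $\bn\geq0$ and $p_j$ is dominant. Hence $L(X_{\bb_{j-1}})=0$ by Lemma \ref{sym}. So only terms with $p_{j-1}$ dominant survive in \eqref{descend}, and we may continue down to $\bb_0$.

\smallskip
\noindent{\em The bottom level.} Here $w(\bb_0)=-p_0-\rho$ with $p_0$ dominant. By \eqref{lead}, $L(X_{\bb_0})$ is the constant term of an element of $z^{-p_0}(1+\mm)$. The only dominant weight in $-Q^+$ is $0$, so $L(X_{\bb_0})=\delta_{p_0,0}$.

\smallskip
The condition $p_0=0$ says that $w(\bn-\bm)=\lambda$, and under it $p_j=w_j(\bn-\bm)$. The surviving $\bm$ are therefore exactly those of \eqref{ferm}, with the same binomial coefficients. For these, \eqref{wd} and \eqref{step} give $w(\bb_j)+\rho=\sum_{i\leq j}im_i$. The total exponent of $t$ is
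$$\sum_j\Big(\sum_{i\leq j}i\,(m_i,m_j)-\frac j2(m_j,m_j)\Big)=\frac12\sum_{i,j}\min(i,j)(m_i,m_j),$$
as required.
\end{proof}

\begin{example}
Take $\g=\mathfrak{sl}_2$, identify weights with integers, and let $\bn=(3)$ and $\lambda=1$. The steps with $j\geq2$ force $m_j=0$ and leave $\bb_1=(5,-2)$. Lemma \ref{iter} gives
$$X_{(5,-2)}=X_{(1)}+(t+t^2)X_{(-1)}+(1+t+t^2)X_{(-3)}+\cdots .$$
The functional $L$ kills the first term by symmetry, and all terms after the second by degree. The coefficient of $s_\lambda$ is $t+t^2$.
\end{example}

\subsection{The raising operator formula}

\begin{thm}\label{main}
For every $\bn\geq0$ we have $\chi_\bn(q^{-1},\bz)=X_\bn=v^{NE(\bn)}\,\D^\bn\,1$.
\end{thm}
\begin{proof}
No inverse occurs in $\D^\bn$, so we may set $v^{1/2}=1$. By \eqref{rect}, $\D_{\al,j}$ becomes multiplication by ${\rm ch}\,V(j\omega_\al)$. So $X_\bn$ becomes the character of the tensor product, which is $\chi_\bn(1,\bz)$. By Theorems \ref{schur} and \ref{bound}, each Schur coefficient of $X_\bn-\chi_\bn(t,\bz)$ is a polynomial in $t$ with non-negative coefficients. It vanishes at $t=1$, so it is zero.
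\end{proof}

\begin{remark}\label{norm}
The formula printed in \cite[Theorem 5.7]{DFK15} has an extra factor $v^{\frac12\sum_\al\Lambda_{\al,\al}+\sum_{\al<\beta}\Lambda_{\al,\beta}}$. The case $\bn=0$ shows that this is a misprint. The factor is absent from the two formulas from which that theorem is deduced, and from its restatement \cite[Corollary 5.8]{DFK15}, which we recover next.
\end{remark}

\begin{cor}
Let $M_{\al,j}$ be as in the proof of Theorem \ref{Qsys}, and let $\bn\geq0$ vanish above level $k$. After setting $z_1\cdots z_N=1$ in the result,
\begin{align*}
\chi_\bn(q^{-1},\bz)={}&q^{-\frac12\sum_{i,j,\al,\beta}n_i^{(\al)}\min(i,j)\min(\al,\beta)n_j^{(\beta)}+\frac12\sum_{i,\al}i\al\,n_i^{(\al)}}\\
&\times\prod_{\al=1}^rM_{\al,k}^{\,n_k^{(\al)}}\cdots\prod_{\al=1}^rM_{\al,1}^{\,n_1^{(\al)}}\ 1.
\end{align*}
\end{cor}
\begin{proof}
The operator $\Delta$ acts by a scalar on homogeneous functions, so the right-hand side is proportional to $X_\bn$. The operator $M_{\al,j}$ multiplies a leading monomial $z_1^{\mu_1}\cdots z_N^{\mu_N}$ by $q^{\mu_1+\dots+\mu_\al}(z_1\cdots z_\al)^j$. Each unordered pair of factors $M_{\al,i},M_{\beta,j}$ thus contributes $q^{\min(i,j)\min(\al,\beta)}$ to the leading coefficient. The prefactor cancels these contributions, and \eqref{lead} gives equality.
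\end{proof}

\section{From the recursion to difference equations}\label{difference}

For a sequence $\bn$ vanishing above level $k\geq1$, put
$$H_k=\sum_{\al=1}^NX_{\bn+[h_\al]_k-[h_\al]_{k-1}}-\sum_{\al=1}^rt^{\,w(\bn)^{(\al)}-k+1}X_{\bn+[h_{\al+1}]_k-[h_\al]_{k-1}}.$$

\begin{thm}\label{toda}
We have $H_k=(z_1+\dots+z_N)X_\bn$, with no condition on the signs of the entries of $\bn$. In particular, the graded characters obey the difference equation stated in the Introduction.
\end{thm}
\begin{proof}
We first show that $H_k=H_{k+1}$, using \eqref{three} at node $\al$ and level $k$. The sequence $\bn+[h_\al]_k-[h_\al]_{k-1}$ has $w_k^{(\al)}=w(\bn)^{(\al)}+1$. So \eqref{three} combines the terms of index $\al$ in the two sums of $H_k$, and
$$H_k=\sum_{\al=1}^NX_{\bn+[h_\al]_k-[h_\al]_{k-1}+\partial_k\omega_\al}.$$
The sequence $\bn+[h_{\al+1}]_{k+1}-[h_{\al+1}]_k$ has $w_k^{(\al)}=w(\bn)^{(\al)}$. So \eqref{three} combines term $\al+1$ of the first sum of $H_{k+1}$ with term $\al$ of the second, and
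$$H_{k+1}=\sum_{\al=1}^NX_{\bn+[h_\al]_{k+1}-[h_\al]_k+\partial_k\omega_{\al-1}}.$$
These two sums agree term by term, because $\omega_\al-\omega_{\al-1}=h_\al$.

Now let $k\to\infty$ with $\bn$ fixed. By Lemma \ref{lim}, the first sum defining $H_k$ tends to $\sum_\al z_\al X_\bn$. By \eqref{lead}, term $\al$ of the second lies in $z^{w(\bn)+h_\al-k\gamma_\al}\cO$ and tends to $0$. This proves the first assertion.

For the second, note that $[h_\al]_j=\epsilon_{\al,j}-\epsilon_{\al-1,j}$. If $k\geq2$, the hypothesis makes all the shifted sequences non-negative, and Theorem \ref{main} applies. If $k=1$, a negative entry occurs only in $\bn+[h_{\al+1}]_1$ with $n_1^{(\al)}=0$. The total coefficient of that term is $1-t^{n_1^{(\al)}}=0$.
\end{proof}

\section{Conclusion}

The raising operator formula and the generalized Toda equation both follow from the recursion \eqref{three}, once it is known for all integer exponents. The first also needs the symmetry of Lemma \ref{sym}, which is what restricts the fermionic sum to non-negative vacancy numbers.

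Compared with \cite{DFK15}, the argument does without the constant term identity, the quantum Laurent and polynomiality properties, the higher conserved quantities, the uniqueness theorem for the Toda system, and the separate treatment of level one. It also assumes less: that the bound of Theorem \ref{bound} is attained, known from \cite{AK} together with \cite{KSS} or \cite{DFK08}, is here a consequence of Theorems \ref{schur} and \ref{main}.

\appendix
\section{Proof of Lemma \ref{kernel}}\label{app}

Expand in powers of $q$ by the Cauchy identity \cite[I, (4.3)]{Mac}:
$$\prod_{i\in A,\ j\in B}\frac1{1-qy_i/y_j}=\sum_\nu q^{|\nu|}\,s_\nu(\by|_A)\,s_{(-\nu_b,\dots,-\nu_1)}(\by|_B),$$
where $\nu$ runs over partitions with at most $\min(a,b)$ parts, padded with zeros. By \eqref{laplace},
\begin{equation}\label{cauchy}
\Phi_{a,b}^{k,l}=\sum_\nu q^{|\nu|}\,s_{(k+\nu_1,\dots,k+\nu_a,\ l-\nu_b,\dots,l-\nu_1)}(\by).
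\end{equation}
Both identities are trivial when $a=0$, so let $a\geq1$.

In the expansion of $\Phi_{a,a}^{k,k}$, the terms with $\nu_a=0$ sum to $\Phi_{a+1,a-1}^{k,k}$. The others, written as $\nu=\mu+(1^a)$, sum to $q^a\Phi_{a,a}^{k+1,k-1}$. This is \eqref{Phi2}.

For \eqref{Phi1}, note that $\Phi_{a,b}^{k,l}(\by^{-1})=\Phi_{b,a}^{-l,-k}(\by)$. The cases $(k,l)$ and $(-k,-l)$ are thus equivalent, and we may assume $k\geq l$. After dividing by $(y_1\cdots y_{a+b})^l$, we may assume $l=0$ and $0\leq k\leq b-a+1$. By \eqref{cauchy},
$$\Phi_{b,a}^{0,k}=\sum_\nu q^{|\nu|}\,s_{(\nu_1,\dots,\nu_b,\ k-\nu_a,\dots,k-\nu_1)}(\by).$$
Suppose $e=k-\nu_a>0$. Then $b+1-e\geq a$, and equality forces $\nu_a=0$. In either case $\nu_{b+1-e}=0$. The index of the Schur function has entry $0$ in position $b+1-e$ and entry $e$ in position $b+1$, so the term vanishes. The remaining terms have $\nu=\mu+(k^a)$ for a partition $\mu$, and by \eqref{cauchy} they sum to $q^{ak}\Phi_{a,b}^{k,0}$. This is \eqref{Phi1}. \qed

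\end{document}
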